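\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmrk}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}[2]{\mathrm{D}(#1\,\|\,#2)}
\newcommand{\DR}[2]{\mathrm{D}_{\mathrm R}(#1\,\|\,#2)}
\newcommand{\V}{V_{n,\rho}}
\newcommand{\W}{W_{n,\rho}}

\title{Finite-Sample Concentration of Quantum State Estimates\\ in Relative Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

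\begin{document}
\maketitle

\begin{abstract}
Keyl's estimator is a quantum counterpart of the empirical distribution, and
its large deviations are governed by the reverse relative entropy between the
estimate and the true state. For $n$ copies of any state of rank $r$ in
dimension $d$, we prove that the exponential moments of this divergence are
dominated by those of a gamma variable of shape $\kappa=rd-r(r-1)/2$ and rate
$n$. This removes the factor $(n+1)^{\Theta(rd)}$ from the Schur--Weyl method
of types while keeping its exponent. Error $\eps$ is reached with probability
$1-e^{-L}$ from $(\kappa+\sqrt{2\kappa L}+L)/\eps$ copies, where earlier
guarantees of this order applied to weaker losses such as infidelity. The same
bounds, with shape $r(r+1)/2$, hold for the relative entropy of the
Keyl--Werner spectrum estimate and for Hayashi's estimator of the Umegaki
relative entropy under the null hypothesis. We also prove a Wilks theorem for
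Keyl's estimator, which shows that at every state the shape $\kappa$ is optimal
up to a factor $d/(d-1)$. The proof adapts Agrawal's argument for the
multinomial distribution: deleting random columns of a Young diagram reduces
the problem to an inequality for binomial random variables.
\end{abstract}

\section{Introduction}

Estimating an unknown state from independent copies is one of the basic tasks
of quantum statistics. In the classical problem one reports the empirical
distribution, and the probability of each possible error decays at an
exponential rate given by the relative entropy. Schur--Weyl duality provides a
quantum version of this picture. Keyl and Werner \cite{KW01} showed that a
random Young diagram estimates the spectrum of a state, again with the relative
entropy as its rate function. Keyl \cite{Keyl06} then refined their measurement
into an estimator of the whole state and found its rate function, which is now
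called the reverse relative entropy (see \cite{AD15}). We recall both objects.

\begin{defn}\label{def:keyl}
For a positive semidefinite $d\times d$ matrix $A$, let $\Delta_k(A)$ be its
top left $k\times k$ minor. For $\nu_1\geq\dots\geq\nu_d\geq\nu_{d+1}=0$, put
\[
  \Delta_\nu(A)=\prod_{k=1}^d\Delta_k(A)^{\nu_k-\nu_{k+1}},
\]
with $0^0=1$. The \emph{reverse relative entropy} of a state
$\sigma=U\diag(s)U^\dagger$, where $s_1\geq\dots\geq s_d$, with respect to a
state $\rho$ is
\[
  \DR{\sigma}{\rho}=-H(s)-\log\Delta_s(U^\dagger\rho U),
  \qquad H(s)=-\sum_i s_i\log s_i .
\]
\emph{Keyl's measurement} of $\rho^{\otimes n}$ returns a partition
$\lambda\vdash n$ with at most $d$ rows and a $d\times d$ unitary $U$. Their
joint density, with respect to counting measure and Haar probability measure,
is
\begin{equation}\label{eq:density}
  c_\lambda\,\Delta_\lambda(U^\dagger\rho U),
  \qquad c_\lambda=f^\lambda s_\lambda(1^d),
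\end{equation}
where $f^\lambda$ counts the standard tableaux of shape $\lambda$ and
$s_\lambda$ is the Schur polynomial. \emph{Keyl's estimator} and its error are
\[
  \hat\rho=U\diag(\lambda/n)U^\dagger,\qquad \V=\DR{\hat\rho}{\rho}.
\]
Throughout, logarithms are natural, $p_1\geq\dots\geq p_d$ are the eigenvalues
of $\rho$, the rank of $\rho$ is $r$, and
\[
  \kappa=rd-\frac{r(r-1)}2 .
\]
\end{defn}

The measurement depends on neither $\rho$ nor $r$. On commuting states
$\mathrm D_{\mathrm R}$ is the Kullback--Leibler divergence $\mathrm D$. The
density \eqref{eq:density} is maximized at $\rho=\hat\rho$, and $2n\V$ is the
likelihood-ratio statistic of the experiment. Moreover, Grootveld, Maloney,
Pollack and Wu \cite{GMPW26a} recently proved Keyl's conjecture that
$\mathrm D_{\mathrm R}$ is the optimal rate function for covariant tomography.
It is therefore natural to ask how many copies are needed before this optimal
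rate takes effect.

The usual tool for this question is the Schur--Weyl method of types
\cite{KW01,HM02,CM06,Keyl06,HHJWY17}, which gives
\begin{equation}\label{eq:types}
  \Pr[\V\geq\eps]\leq (n+1)^{\kappa-1}e^{-n\eps}.
\end{equation}
This says nothing until $\eps$ is of order $rd\log(n)/n$. A prefactor of the
same kind causes the extra logarithm in the fidelity tomography bound of Haah
et al.\ \cite{HHJWY17}. For fidelity, that logarithm was removed by Pelecanos,
Spilecki and Wright \cite{PSW25} and, with high probability, by Pelecanos,
Spilecki, Tang and Wright \cite{PSTW25}. Both works use other estimators, and a
fidelity guarantee neither bounds $\mathrm D_{\mathrm R}$ nor recovers the
exponent in \eqref{eq:types}. For the spectrum, O'Donnell and Wright
\cite{OW17} bounded the relative entropy without a logarithm, but in
expectation. As far as we know, it has remained open, even for the spectrum,
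whether the exponent of \eqref{eq:types} can be kept in a bound that takes
effect at $\eps=O(rd/n)$. We show that it can, with a nearly exact constant.

\begin{thm}\label{thm:tail}
For every state $\rho$, every $n\geq1$ and every $\eps>\kappa/n$,
\[
  \Pr[\V\geq\eps]\leq e^{-n\eps}\left(\frac{e\eps n}{\kappa}\right)^{\kappa}.
\]
\end{thm}

We deduce this from the following comparison with a gamma distribution, which
is the main result of the paper.

\begin{thm}\label{thm:mgf}
For every state $\rho$, every $n\geq1$ and every $0\leq t<n$,
\[
  \E[\exp(t\V)]\leq(1-t/n)^{-\kappa}.
\]
\end{thm}

Nothing is assumed about the size of the eigenvalues or the gaps between them.
We will see that the left side at $t=xn$ converges to $(1-x)^{-\kappa_0}$,
where $\kappa_0=\kappa-(r+1)/2$. So the shape can be improved only in a lower
order term.

Theorem~\ref{thm:mgf} also controls two other empirical relative entropies. One
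is $\KL{\lambda/n}{p}$, the error of the Keyl--Werner spectrum estimate. To
define the other, identify the support of $\rho$ with $\mathbb C^r$, and let
$\Pi_\lambda$ be the Schur--Weyl projectors on $(\mathbb C^r)^{\otimes n}$.
Hayashi \cite{Hay02,Hay25} studied the observable
\begin{equation}\label{eq:observable}
  -\sum_{\lambda\vdash n}H(\lambda/n)\,\Pi_\lambda-\frac1n\log\rho^{\otimes n}.
\end{equation}
Measured on $\sigma^{\otimes n}$, it estimates the Umegaki relative entropy
$\tr\sigma(\log\sigma-\log\rho)$. Let $\W$ be its outcome on
$\rho^{\otimes n}$. The tail of $\W$ is the level of the resulting test of the
hypothesis $\sigma=\rho$.

\begin{thm}\label{thm:spectrum}
Theorems~\ref{thm:tail} and~\ref{thm:mgf} remain true when $\V$ is replaced by
either $\KL{\lambda/n}{p}$ or $\W$, and $\kappa$ is replaced by $r(r+1)/2$.
\end{thm}

Our approach comes from Agrawal \cite{Agr20}, who proved the classical
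counterpart of Theorem~\ref{thm:mgf}, with shape $k-1$ for an alphabet of size
$k$. He writes the moment generating function as a sum of weighted geometric
means of the true and the maximized likelihood. Passing from geometric to
arithmetic means gives a polynomial in the unknown distribution, and the sum of
these polynomials can be bounded without reference to that distribution or to
the sample size. We follow the same plan. However, Agrawal carries it out with
the chain rule and a binomial summation identity, and neither applies to
\eqref{eq:density}, because $c_\lambda$ couples every pair of rows. In their
place we average over random deletions of \emph{columns} of $\lambda$, and
bound the resulting sum with the Robinson--Schensted growth process.

Section~\ref{sec:finite} proves the three theorems: the reduction to binomial
variables is in Section~\ref{sec:reduction}, the binomial inequality in
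Section~\ref{sec:binomial}, and Theorem~\ref{thm:spectrum} in
Section~\ref{sec:spectrum}. Section~\ref{sec:asymptotic} treats moments, sample
complexity and the limit law. Section~\ref{sec:discussion} compares the results
with earlier ones.

\section{Proof of Finite-Sample Bounds}\label{sec:finite}

By invariance of Haar measure we may assume that $\rho=\diag(p)$. For a vector
$\alpha$ of nonnegative integers, write $|\alpha|=\sum_i\alpha_i$ and
$M(\alpha)=|\alpha|!/\prod_i\alpha_i!$. We need three standard facts; see
\cite[Chapter 7]{Sta99} and \cite{Keyl06,OW16}.

\begin{lem}\label{lem:facts}
Let $\mu$ be a partition with at most $d$ rows, possibly empty.
\begin{enumerate}
\item By the dimension formulas of Frobenius and Weyl,
\begin{equation}\label{eq:dim}
  c_\mu=M(\mu)\prod_{1\leq i<j\leq d}
  \frac{(\mu_i-\mu_j+j-i)^2}{(j-i)(\mu_i+j-i)} .
\end{equation}
\item If $A$ is positive semidefinite with eigenvalues $a_1,\dots,a_d$, then
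\begin{equation}\label{eq:schur}
  c_\mu\int\Delta_\mu(U^\dagger AU)\,dU
  =f^\mu s_\mu(a)=\tr\bigl(\Pi_\mu A^{\otimes|\mu|}\bigr).
\end{equation}
\item Let $\mu^{(m)}$ be the Robinson--Schensted shape of the first $m$ letters
of an i.i.d.\ sequence with law $p$. Then
$\emptyset=\mu^{(0)}\subset\mu^{(1)}\subset\cdots$, each of these diagrams has
at most $r$ rows, and $\Pr[\mu^{(m)}=\mu]=f^\mu s_\mu(p)$ for $\mu\vdash m$.
\end{enumerate}
\end{lem}

\subsection{Reducing the Young Diagram to the Binomial}\label{sec:reduction}

Let $B_{u,y}$ denote a binomial random variable with $u$ trials and success
probability $y$. The reduction needs one estimate, which says how far a single
factor of the product in \eqref{eq:dim} can drop under binomial thinning.

\begin{defn}\label{def:thinning}
A function $\varphi:(0,1]\to(0,\infty)$ is a \emph{thinning bound} if, for all
integers $v\geq u\geq0$ and $k\geq1$ and all $y\in(0,1]$,
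\[
  \E\bigl[2\log(B_{u,y}+k)-\log(B_{v,y}+k)\bigr]
  \geq 2\log(u+k)-\log(v+k)-\log\varphi(y).
\]
\end{defn}

As with the sample-independent bounds of \cite{Agr20}, the point is that
$\varphi$ may not depend on the numbers of trials.

\begin{prop}\label{prop:reduction}
Let $\varphi$ be a thinning bound, let $0\leq t<n$, and put $y=1-t/n$. Then
\[
  \E[\exp(t\V)]\leq\varphi(y)^{\kappa-r}\,y^{-r}.
\]
\end{prop}

Fix $x=t/n$ and $y=1-x$, and let $\Lambda$ be the set of partitions of $n$ with
at most $r$ rows. A diagram $\lambda\in\Lambda$ has
$u_k(\lambda)=\lambda_k-\lambda_{k+1}$ columns of height $k$. Keep each column
independently with probability $y$, and push the remaining columns together.
This gives a random diagram $\mu$ with law
\begin{equation}\label{eq:kernel}
  Q(\mu\mid\lambda)=\prod_{k=1}^r\binom{u_k(\lambda)}{u_k(\mu)}
  y^{u_k(\mu)}x^{u_k(\lambda)-u_k(\mu)}
\end{equation}
on the diagrams with $u_k(\mu)\leq u_k(\lambda)$ for all $k$; we set $Q=0$
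elsewhere. Each row $\mu_i$ has the law of $B_{\lambda_i,y}$. For $i<j$, the
gap $\mu_i-\mu_j$ counts the columns with height in $[i,j)$, so it has the law
of $B_{\lambda_i-\lambda_j,y}$. The proposition rests on two properties of $Q$.

\begin{lem}\label{lem:weights}
If $\lambda\in\Lambda$ and $\mu\sim Q(\cdot\mid\lambda)$, then
\[
  \E[\log c_\mu]\geq\log c_\lambda-xnH(\lambda/n)-(\kappa-r)\log\varphi(y).
\]
\end{lem}

\begin{proof}
We treat the factors of \eqref{eq:dim} separately. A pair $i<j$ with $i>r$
contributes the factor $1$ to both $c_\lambda$ and $c_\mu$. There are
$\sum_{i\leq r}(d-i)=\kappa-r$ other pairs. To each of them we apply
Definition~\ref{def:thinning} with $u=\lambda_i-\lambda_j$, $v=\lambda_i$ and
$k=j-i$. It remains to prove
\begin{equation}\label{eq:multi}
  \E[\log M(\mu)]\geq\log M(\lambda)-xnH(\lambda/n).
\end{equation}

Let $\beta$ be the vector of row counts obtained by keeping each \emph{box} of
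$\lambda$ independently with probability $y$. Since $\beta_i$ and $\mu_i$ have
the same law, $\E[\log\beta_i!]=\E[\log\mu_i!]$. A column of height $h$
contributes a $\{0,h\}$-valued variable to $|\mu|$ and a $[0,h]$-valued
variable to $|\beta|$, both with mean $hy$. Every convex function has at least
as large an expectation under the first variable as under the second. Columns
are independent and the sequence $m\mapsto\log m!$ is convex, so exchanging the
contributions one at a time gives $\E[\log|\mu|!]\geq\E[\log|\beta|!]$. Hence
$\E[\log M(\mu)]\geq\E[\log M(\beta)]$.

Given $|\beta|=m$, the vector $\beta$ has the hypergeometric law
\[
  P(\beta)=\binom nm^{-1}\prod_i\binom{\lambda_i}{\beta_i}
  =\frac{M(\beta)M(\lambda-\beta)}{M(\lambda)} .
\]
The numbers $R(\beta)=M(\lambda-\beta)\prod_i(\lambda_i/n)^{\lambda_i-\beta_i}$
are multinomial probabilities for $n-m$ trials, so their sum over the support
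of $P$ is at most $1$. Therefore $\sum_\beta P(\beta)\log(P(\beta)/R(\beta))\geq0$.
Averaging over $m$ gives
\[
  \E[\log M(\beta)]\geq\log M(\lambda)
  +\sum_{i:\lambda_i>0}\E[\lambda_i-\beta_i]\log\frac{\lambda_i}n
  =\log M(\lambda)-xnH(\lambda/n),
\]
and \eqref{eq:multi} follows.
\end{proof}

The next lemma is the step at which the unknown state and the sample size
disappear.

\begin{lem}\label{lem:sum}
We have
$\displaystyle\sum_{\lambda\in\Lambda}\sum_\mu Q(\mu\mid\lambda)\,f^\mu s_\mu(p)\leq y^{-r}$.
\end{lem}

\begin{proof}
Let $G_1,G_2,\dots$ and $G'_1,\dots,G'_r$ be independent geometric variables,
each equal to $g\in\{0,1,\dots\}$ with probability $yx^g$. Given a diagram
$\mu$ with at most $r$ rows, form a diagram $\mu^+$ as follows. For each $j$,
add $G_j$ copies of the $j$th column of $\mu$, and for each $k\leq r$, add
$G'_k$ columns of height $k$.

The differences $u_k(\mu^+)-u_k(\mu)$ are independent over $k\leq r$, and the
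$k$th is a sum of $u_k(\mu)+1$ geometric variables. A sum of $v+1$ such
variables equals $u-v$ with probability $\binom uv y^{v+1}x^{u-v}$. Comparing
with \eqref{eq:kernel}, we get $\Pr[\mu^+=\lambda]=y^rQ(\mu\mid\lambda)$, and
hence
\[
  \sum_{\lambda\in\Lambda}Q(\mu\mid\lambda)=y^{-r}\Pr\bigl[|\mu^+|=n\bigr].
\]

Now take the growing diagrams $\mu^{(m)}$ of Lemma~\ref{lem:facts}, independent
of the geometric variables, and use the same geometric variables for every $m$.
The double sum in the statement equals $y^{-r}\sum_{m\geq0}\Pr[S_m=n]$, where
\[
  S_m=\bigl|(\mu^{(m)})^+\bigr|
  =\sum_{k=1}^rkG'_k+\sum_{j\geq1}(1+G_j)\,h_j^{(m)}
\]
and $h_j^{(m)}$ is the height of the $j$th column of $\mu^{(m)}$. When $m$
increases by one, one of these heights increases by one and the others do not
change. So $S_m$ is strictly increasing, and the events $\{S_m=n\}$ are
disjoint.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
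Minors of $U^\dagger\rho U$ of order greater than $r$ vanish, so
$\lambda\in\Lambda$ almost surely. Wherever the density \eqref{eq:density} is
positive, $\exp(n\V)=e^{-nH(\lambda/n)}/\Delta_\lambda(U^\dagger\rho U)$. Since
$y>0$, it follows that
\begin{equation}\label{eq:geometric}
  \E[\exp(t\V)]=\sum_{\lambda\in\Lambda}c_\lambda e^{-xnH(\lambda/n)}
  \int\Delta_\lambda(U^\dagger\rho U)^y\,dU .
\end{equation}
Fix $\lambda$ and $A=U^\dagger\rho U$, and let $\mu\sim Q(\cdot\mid\lambda)$.
Suppose that $\Delta_\lambda(A)>0$. Then $\Delta_\mu(A)>0$, and
$\E[\log\Delta_\mu(A)]=y\log\Delta_\lambda(A)$ because
$\E[u_k(\mu)]=yu_k(\lambda)$. Lemma~\ref{lem:weights} and the inequality of
arithmetic and geometric means give
\[
  c_\lambda e^{-xnH(\lambda/n)}\Delta_\lambda(A)^y
  \leq\varphi(y)^{\kappa-r}\exp\E\bigl[\log(c_\mu\Delta_\mu(A))\bigr]
  \leq\varphi(y)^{\kappa-r}\sum_\mu Q(\mu\mid\lambda)\,c_\mu\Delta_\mu(A).
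\]
The inequality between the outer expressions is trivial when
$\Delta_\lambda(A)=0$. Substituting it in \eqref{eq:geometric} and integrating
with \eqref{eq:schur}, we obtain
\[
  \E[\exp(t\V)]\leq\varphi(y)^{\kappa-r}
  \sum_{\lambda\in\Lambda}\sum_\mu Q(\mu\mid\lambda)\,f^\mu s_\mu(p).
\]
Lemma~\ref{lem:sum} completes the proof.
\end{proof}

\begin{rmrk}
In the classical proofs \cite{Agr20,GR21}, the geometric mean is bounded by the
likelihood at the arithmetic mean of the true and empirical distributions.
Expanded by the binomial theorem, that likelihood is a sum over deletions of
single observations. Deleting single boxes is too costly here. It gives the gap
between rows $i$ and $j$ a variance of $xy(\lambda_i+\lambda_j)$, and
\eqref{eq:dim} is very sensitive to this gap when the rows are nearly equal.
Deleting columns gives variance $xy(\lambda_i-\lambda_j)$ instead.
\end{rmrk}

\subsection{Bounding the Binomial}\label{sec:binomial}

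We now supply the estimate required by Definition~\ref{def:thinning}.

\begin{prop}\label{prop:binomial}
The function $\varphi(y)=1/y$ is a thinning bound.
\end{prop}

\begin{proof}
Fix $k\geq1$ and put $\ell_u(y)=\E[\log(B_{u,y}+k)]$. For $u\geq1$ and any
function $F$, we have the identities
\[
  \frac{d}{dy}\E[F(B_{u,y})]=u\E[F(B_{u-1,y}+1)-F(B_{u-1,y})],
  \qquad
  \E[B_{u,y}F(B_{u,y})]=uy\E[F(B_{u-1,y}+1)].
\]
Together they give $y\ell_u'(y)=\E[h(B_{u,y})]$, where $h(0)=0$ and, for
$b\geq1$,
\[
  h(b)=b\log\frac{b+k}{b+k-1}
  =\frac{b}{b+k-1}\cdot z\log\Bigl(1+\frac1z\Bigr),
  \qquad z=b+k-1.
\]
This formula for $y\ell_u'(y)$ also holds when $u=0$. Both factors on the right
lie in $[0,1]$ and are nondecreasing in $b$, so the same is true of $h$. For
$v\geq u$ the variable $B_{v,y}$ stochastically dominates $B_{u,y}$, and
therefore
\[
  y\bigl(2\ell_u'(y)-\ell_v'(y)\bigr)
  =2\E[h(B_{u,y})]-\E[h(B_{v,y})]\leq\E[h(B_{u,y})]\leq1.
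\]
Dividing by $y$ and integrating from $y$ to $1$ gives
$2\ell_u(1)-\ell_v(1)\leq2\ell_u(y)-\ell_v(y)+\log(1/y)$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:mgf} and~\ref{thm:tail}]
Propositions~\ref{prop:reduction} and~\ref{prop:binomial} give
Theorem~\ref{thm:mgf}. Markov's inequality then gives
$\Pr[\V\geq\eps]\leq e^{-t\eps}(1-t/n)^{-\kappa}$ for $0\leq t<n$. When
$\eps>\kappa/n$ we may take $t=n-\kappa/\eps$, which yields
Theorem~\ref{thm:tail}.
\end{proof}

\subsection{Bounding the Spectrum and the Umegaki Statistic}\label{sec:spectrum}

Write $[k]=\{1,\dots,k\}$, and let $U_{S,[k]}$ be the submatrix of $U$ with
rows in $S$ and columns in $[k]$. The Cauchy--Binet formula gives
\begin{equation}\label{eq:cb}
  \Delta_k(U^\dagger\rho U)=\sum_{|S|=k}w_S\prod_{i\in S}p_i,
  \qquad w_S=|\det U_{S,[k]}|^2,\qquad\sum_{|S|=k}w_S=1 .
\end{equation}
In particular $\Delta_k(U^\dagger\rho U)\leq p_1\cdots p_k$, so that
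\begin{equation}\label{eq:specdom}
  \V\geq\KL{\lambda/n}{p}\geq0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
It is enough to bound the moment generating functions. The law
$f^\lambda s_\lambda(p)$ of $\lambda$ depends only on the nonzero eigenvalues,
and $\W$ is defined on the support of $\rho$. So we may take $d=r$, in which
case $\kappa=r(r+1)/2$. The claim for $\KL{\lambda/n}{p}$ follows from
\eqref{eq:specdom} and Theorem~\ref{thm:mgf}.

For $\W$, again put $x=t/n$ and $y=1-x$. The projectors $\Pi_\lambda$ commute
with $\rho^{\otimes n}$, so \eqref{eq:observable} and \eqref{eq:schur} give
\[
  \E[\exp(t\W)]
  =\sum_{\lambda}e^{-xnH(\lambda/n)}\tr\bigl(\Pi_\lambda(\rho^y)^{\otimes n}\bigr)
  =\sum_{\lambda}c_\lambda e^{-xnH(\lambda/n)}\int\Delta_\lambda(U^\dagger\rho^yU)\,dU .
\]
By \eqref{eq:cb} and the concavity of $z\mapsto z^y$, we have
$\Delta_k(U^\dagger\rho^yU)\leq\Delta_k(U^\dagger\rho U)^y$ for every $k$.
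Comparing with \eqref{eq:geometric} shows that
$\E[\exp(t\W)]\leq\E[\exp(t\V)]$.
\end{proof}

\section{Moment and Asymptotic Bounds}\label{sec:asymptotic}

We first turn Theorem~\ref{thm:mgf} into bounds on quantiles and moments by the
usual sub-gamma calculation \cite[Section 2.4]{BLM13}. We then find the limit
law of $\V$, which shows how little these bounds lose.

\begin{thm}\label{thm:moments}
For all $n$ and $\rho$ we have $\E[n\V]\leq\kappa$. For all $L>0$ and all
integers $m\geq1$,
\[
  \Pr\bigl[n\V\geq\kappa+\sqrt{2\kappa L}+L\bigr]\leq e^{-L},
  \qquad
  \E[(n\V)^m]^{1/m}\leq\kappa+\sqrt{2\kappa m}+m .
\]
\end{thm}

\begin{proof}
Jensen's inequality and Theorem~\ref{thm:mgf} give
$x\E[n\V]\leq-\kappa\log(1-x)$ for $0<x<1$. Dividing by $x$ and letting $x\to0$
bounds the mean. Next,
\[
  \log\E\bigl[e^{x(n\V-\kappa)}\bigr]\leq\kappa\bigl(-\log(1-x)-x\bigr)
  \leq\frac{\kappa x^2}{2(1-x)} .
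\]
Markov's inequality with $x=s/(1+s)$, where $s=\sqrt{2L/\kappa}$, gives the
tail bound. Thus the nonnegative variable $n\V$ is stochastically dominated by
$\kappa+\sqrt{2\kappa\xi}+\xi$, where $\xi$ is a standard exponential variable.
The moment bound follows from Minkowski's inequality, since
$\|\sqrt\xi\|_m^2\leq\|\xi\|_m=(m!)^{1/m}\leq m$.
\end{proof}

Let $F(\sigma,\rho)=\|\sqrt\sigma\sqrt\rho\|_1^2$ denote the fidelity.

\begin{cor}\label{cor:samples}
Let $\eps>0$, $0<\delta<1$ and $L=\log(1/\delta)$. If
$n\geq(\kappa+\sqrt{2\kappa L}+L)/\eps$, then with probability at least
$1-\delta$,
\[
  -\log F(\hat\rho,\rho)\leq\DR{\hat\rho}{\rho}\leq\eps .
\]
\end{cor}

\begin{proof}
The second inequality follows from Theorem~\ref{thm:moments}. The first holds
for every outcome. Put $s=\lambda/n$, and write $U^\dagger\rho U=CC^\dagger$
with $C$ lower triangular and $C_{ii}\geq0$. Then
$\Delta_s(U^\dagger\rho U)=\prod_iC_{ii}^{2s_i}$, and
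\[
  \sqrt{F(\hat\rho,\rho)}=\|\diag(\sqrt s)\,C\|_1
  \geq\sum_i\sqrt{s_i}\,C_{ii}
  \geq\prod_{i:s_i>0}\Bigl(\frac{C_{ii}}{\sqrt{s_i}}\Bigr)^{s_i}
  =e^{-\DR{\hat\rho}{\rho}/2}. \qedhere
\]
\end{proof}

For the limit law we use the known central limit theorem for
Robinson--Schensted shapes.

\begin{lem}[\cite{ITW01,HX13}]\label{lem:clt}
Let $p_1\geq\dots\geq p_r>0$ be a probability vector with $r\geq2$, and let
$\lambda\vdash n$ have law $f^\lambda s_\lambda(p)$. As $n\to\infty$, the
vector $((\lambda_i-np_i)/\sqrt{np_i})_{i\leq r}$ converges in distribution to
a vector $Z$ with density proportional to
\[
  e^{-|z|^2/2}\prod_{i<j:\ p_i=p_j}(z_i-z_j)^2
\]
on the cone of those $z$ with $\sum_i\sqrt{p_i}\,z_i=0$ and $z_i\geq z_{i+1}$
whenever $p_i=p_{i+1}$.
\end{lem}

\begin{thm}\label{thm:wilks}
Fix a state $\rho$ of rank $r$ in dimension $d\geq2$, and let
\[
  \kappa_0=\frac{2rd-r^2-1}{2}=\kappa-\frac{r+1}2 .
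\]
As $n\to\infty$, the statistic $2n\V$ converges in distribution to a
chi-squared variable with $2\kappa_0$ degrees of freedom. Moreover, for every
$x<1$ and $m\geq1$,
\[
  \lim_{n\to\infty}\E[\exp(xn\V)]=(1-x)^{-\kappa_0},
  \qquad
  \lim_{n\to\infty}\E[(n\V)^m]=\frac{\Gamma(\kappa_0+m)}{\Gamma(\kappa_0)} .
\]
\end{thm}

\begin{rmrk}
The number $2\kappa_0$ is the real dimension of the manifold of states of rank
$r$, as Wilks' theorem \cite{Wil38} would suggest. That theorem does not apply
directly, since Keyl's measurement does not produce independent observations.
\end{rmrk}

\begin{proof}
Let $a$ be the number of pairs $i<j\leq d$ with $p_i>p_j$, and let $b$ be the
number of pairs $i<j\leq r$ with $p_i=p_j$. Then $a+b=\kappa-r$, so
$\kappa_0=a+b+(r-1)/2$. Decompose
\[
  n\V=n\KL{\lambda/n}{p}+Y,\qquad
  Y=\sum_{k=1}^r(\lambda_k-\lambda_{k+1})g_k(U),\qquad
  g_k(U)=-\log\frac{\Delta_k(U^\dagger\rho U)}{p_1\cdots p_k}\geq0 .
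\]
By Lemma~\ref{lem:clt} and a Taylor expansion, the first term converges in
distribution to $|Z|^2/2$. Polar coordinates on the $(r-1)$-dimensional cone
show that this is a gamma variable of shape $b+(r-1)/2$ and rate $1$. If $r=1$,
the first term and this shape are both zero.

Given $\lambda$, the density of $U$ is proportional to $e^{-Y}$. Hence, for
$x<1$,
\begin{equation}\label{eq:ratio}
  \E[e^{xY}\mid\lambda]=\frac{I((1-x)\lambda)}{I(\lambda)},
  \qquad
  I(\nu)=\int\exp\Bigl(-\sum_{k=1}^r(\nu_k-\nu_{k+1})g_k(U)\Bigr)dU .
\end{equation}
We claim that there is a constant $C_p>0$ such that
\begin{equation}\label{eq:laplace}
  I(\nu)\sim C_p\tau^{-a}\qquad\text{whenever }\tau\to\infty\text{ and }\nu/\tau\to p,
\end{equation}
where $\nu$ is nonincreasing with $\nu_{r+1}=0$. If $a=0$, then $\rho$ is
scalar and $I=1$. Otherwise let $K$ be the group of unitaries commuting with
$\rho$, which is a compact submanifold of real codimension $2a$, and put
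$g=\sum_{k\leq r}(p_k-p_{k+1})g_k$ with $p_{d+1}=0$. Each $g_k$ is nonnegative,
vanishes on $K$ and is smooth near $K$. So $g_k=O(\dist(\cdot,K)^2)$ near $K$.

For a lower bound, take $k<d$ with $p_k>p_{k+1}$, and let $T$ be the lower left
$(d-k)\times k$ block of $U$. Then
$w_{[k]}=\det(\mathrm{Id}-T^\dagger T)\leq1-\|T\|^2$, with the operator norm on
the right. Now \eqref{eq:cb} gives
\[
  g_k\geq1-e^{-g_k}\geq(1-p_{k+1}/p_k)(1-w_{[k]})\geq(1-p_{k+1}/p_k)\|T\|^2 .
\]
The upper right block of $U$ has the same Frobenius norm as $T$. Thus every
entry $U_{ij}$ with $p_i\neq p_j$ is $O(\sqrt{g(U)})$. Taking the polar
decomposition of the remaining block diagonal part shows that
$g(U)\geq c\dist(U,K)^2$ for some $c>0$.

It follows that the sum in the definition of $I(\nu)$ is $(1+o(1))\tau g$,
uniformly on a small neighborhood of $K$. Outside that neighborhood it is
eventually at least $\tau g/2$, so this region contributes exponentially
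little. The Hessian of $g$ is positive definite in the $2a$ directions normal
to $K$, and Laplace's method in these directions proves \eqref{eq:laplace}.

Since $\lambda/n\to p$ in probability, \eqref{eq:ratio} and \eqref{eq:laplace}
show that $\E[e^{xY}\mid\lambda]\to(1-x)^{-a}$ in probability. For $x\leq0$,
both this conditional expectation and $\exp(xn\KL{\lambda/n}{p})$ are at most
$1$. Hence $\E[\exp(xn\V)]\to(1-x)^{-\kappa_0}$ for $x\leq0$, and convergence
of Laplace transforms gives the limit law. Finally, Theorem~\ref{thm:mgf}
bounds $\E[\exp(x'n\V)]$ uniformly in $n$ for every $x'\in(0,1)$. So the
sequences $(n\V)^m$ and $\exp(xn\V)$, for $x<1$, are uniformly integrable, and
their expectations converge.
\end{proof}

\section{Discussion}\label{sec:discussion}

We close by setting each type of bound beside its asymptotic value and the
earlier literature.

\subsection{Moment generating function bounds}

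The closest earlier results are classical: Agrawal's bound \cite{Agr20} and its
refinement by Guo and Richardson \cite{GR21}. Agrawal's shape $k-1$ is twice
the asymptotic shape $(k-1)/2$. The quantum bound is relatively much tighter.
By Theorem~\ref{thm:wilks}, no shape below $\kappa_0$ is valid for all $n$ at
any state of rank $r$, and
\[
  \frac{\kappa}{\kappa_0}=1+\frac{r+1}{2rd-r^2-1}\leq\frac d{d-1}.
\]
The reason is that each of the $\kappa-r$ pairs in \eqref{eq:dim} adds exactly
$1$ to the shape, both in Proposition~\ref{prop:binomial} and in the limit. The
whole loss lies in the $r$ row lengths.

These row lengths have only $r-1$ degrees of freedom, which suggests a small
improvement that we have not been able to prove.

\begin{conj}
Theorem~\ref{thm:mgf} holds with $\kappa-1$ in place of $\kappa$.
\end{conj}

The conjecture is true for pure states. In that case $e^{-\V}$ has the
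$\mathrm{Beta}(n+1,d-1)$ law, so
$\E[\exp(t\V)]=\prod_{j=1}^{d-1}(n+j)/(n-t+j)\leq(1-t/n)^{-(d-1)}$.

\subsection{Moment bounds}

O'Donnell and Wright \cite{OW17} proved that $\E[\KL{\lambda/n}{p}]\leq d^2/n$.
Theorem~\ref{thm:spectrum} and the proof of Theorem~\ref{thm:moments} improve
this to $r(r+1)/(2n)$ and extend it to all moments. At the maximally mixed
state we have $\KL{\lambda/n}{p}=\V$, so the mean is asymptotic to
$(d^2-1)/(2n)$ and the leading constant $1/2$ is exact. This sharpness concerns
the Keyl--Werner estimator itself, which is not a sample-optimal way to learn
the spectrum alone \cite{PSTW26}.

Since $\E[\W]=H(p)-\E[H(\lambda/n)]$, the same argument shows that
$H(\lambda/n)$ underestimates the von Neumann entropy by at most $r(r+1)/(2n)$
on average, for every state and every $n$.

\subsection{Tail bound}

The bound \eqref{eq:types} comes from estimating the density on the event
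$\{\V\geq\eps\}$ by $e^{-n\eps}c_\lambda e^{-nH(\lambda/n)}$. One then uses
$f^\lambda\leq e^{nH(\lambda/n)}$, $s_\lambda(1^d)\leq(n+1)^{\kappa-r}$ and
$|\Lambda|\leq(n+1)^{r-1}$. Theorem~\ref{thm:tail} is nontrivial and smaller
than \eqref{eq:types} exactly when
\[
  \frac\kappa n<\eps<\frac\kappa n\cdot\frac{(n+1)^{1-1/\kappa}}{e}.
\]
For fixed $\eps$ the two bounds have the same exponential rate. That rate is
the subject of \cite{Keyl06,GMPW26a,GMPW26b}, and Hayashi and Cheng \cite{HC26}
apply it to hypothesis testing. What Theorem~\ref{thm:tail} adds is that the
decay begins at $\eps=\kappa/n$. For $d\geq3$ we have
$\kappa-\kappa_0\leq\sqrt{\kappa_0}$, so this starting point is within one
standard deviation of the mean of the limit law.

The reduction to pure state tomography in \cite{PSTW25} achieves infidelity
$\eps$ with probability $1-\delta$ from $O((rd+\log(1/\delta))/\eps)$ copies.
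Corollary~\ref{cor:samples} gives this order for Keyl's original estimator, and
for the larger loss $\mathrm D_{\mathrm R}$. The two losses are far from
equivalent. For nearby commuting states $\mathrm D_{\mathrm R}$ is about twice
the infidelity, and their ratio is unbounded near the boundary of the state
space. Yuen \cite{Yuen23} showed that infidelity $\eps$ already requires
$\Omega(rd/\eps)$ copies, whatever the measurement. So at constant confidence,
tomography of rank $r$ states to small error $\eps$ in reverse relative entropy
has sample complexity $\Theta(rd/\eps)$. It is attained by the same estimator
that has the optimal covariant rate function.

\end{document}
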